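\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Loss of saturation in convective Turing bifurcation with conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

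\begin{document}

\begin{abstract}
Near a classical supercritical Turing bifurcation with parameter $\mu$, small solutions remain of size $\sqrt\mu$ for all time, uniformly in the size of the domain. We show that this fails for generic reaction convection diffusion systems with two or more conservation laws, even when the bifurcating waves are diffusively stable: as $\mu\to0$, the unstable manifold of the constant state exceeds every multiple of $\sqrt\mu$. Under an explicit sign condition, compatible with supercriticality, we show that arbitrarily small data grow to a size independent of $\mu$. With one conservation law in two or more space dimensions, this stronger conclusion holds generically. The proofs rest on a hyperbolic envelope equation on the length scale $1/\mu$, which we justify, and for which we give a necessary and sufficient condition for saturation.
\end{abstract}

\maketitle

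\section{Introduction}

In this paper, we study the long-time behavior of small solutions near a Turing bifurcation \cite{T} of a system
\begin{equation}\label{eq}
u_t+f(u,\mu)_x=g(u,\mu)+Du_{xx},\qquad u\in\RR^n,
\end{equation}
in which the first $m$ components of $g$ vanish, so that there are $m$ conservation laws. We ask whether the instability saturates at the amplitude predicted by weakly nonlinear theory \cite{E1}. Outside of one exceptional class, we find that it does not.

\bigskip

For $m=0$, Wheeler and Zumbrun \cite{WZ1,WZ2} showed that the complex Ginzburg--Landau equation correctly predicts existence and stability of the bifurcating periodic waves. Their stated aim was the case $m\ge1$, which arises in mechanochemical models of vasculogenesis \cite{MO}. There one wants to use amplitude equations to describe how a pattern develops from a uniform state. In \cite{WZ3}, building on \cite{MC,HSZ}, they derived these equations and validated them for periodic waves.

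To describe the development of a pattern, one must know in addition that small disturbances stay in the range where the amplitude equations apply. This is measured by the \emph{saturation amplitude}
\begin{equation}\label{sat}
R(\mu):=\lim_{a\to0^+}\ \sup\big\{\|u(t)\|_{L^\infty(\RR)}:\ u \text{ solves \eqref{eq} on } [0,t],\ \|u(0)\|_{L^\infty(\RR)}\le a\big\}.
\end{equation}
For broad classes of supercritical problems without conservation laws, it is a basic result of Schneider and Mielke \cite{S1,MS,S2}, using an attractivity property discovered by Eckhaus \cite{E2}, that $R(\mu)=O(\sqrt\mu)$. This underlies the view of the Ginzburg--Landau equation as an infinite-dimensional center manifold \cite{M}.

With conservation laws, much less is known; see \cite{SZ,GLSZ}. Gauss, Logioti, Schneider, and Zimmermann \cite{GLSZ} prove global existence near a long-wave Hopf instability with a conservation law, under periodic boundary conditions for the amplitude system. They point out that on the line this system has no absorbing ball, since it has an unbounded family of constant states. That obstruction has no bearing on \eqref{sat}, in which the data tend to zero. To our knowledge, the size of $R(\mu)$ has not been determined for the class \eqref{eq}.

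\subsection{Envelope equations}\label{s:env}
Let $\lambda(k,\mu)$ be the critical eigenvalue of the linearization about $u=0$, with $\lambda(k_*,0)=i\omega_*$ and eigenvector $r$. We work throughout in the frame moving with the group velocity, and we rescale $\mu$, so that
\begin{equation}\label{norm}
\p_k\lambda(k_*,0)=0,\qquad \Re\lambda_\mu=\tfrac12,\qquad \lambda_\mu:=\p_\mu\lambda(k_*,0).
\end{equation}
The conservation laws contribute neutral \emph{mean modes} $r_1,\dots,r_m$, traveling in this frame with speeds $c_1,\dots,c_m$. During the growth time $1/\mu$ they cover a distance of order $1/\mu$, much longer than the Ginzburg--Landau length $1/\sqrt\mu$. We therefore take
\[
u\approx\sqrt\mu\,\big(A(X,T)e^{i\theta}r+c.c.\big)+\mu\sum_{j=1}^mB_j(X,T)r_j+\cdots,
\]
with $X=\mu x$, $T=\mu t$, and $\theta=k_*x+\omega_*t$. This leads to the \emph{envelope equations}
\begin{equation}\label{env}
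\p_TA=\Big(\lambda_\mu+\sum_{j=1}^m\beta_jB_j+\gamma|A|^2\Big)A,\qquad
\p_TB_j+\p_X\big(c_jB_j+\alpha_j|A|^2\big)=0,
\end{equation}
where $\alpha_j\in\RR$ and $\beta_j,\gamma\in\CC$ are given in \eqref{coef}. They are the singular amplitude equations of \cite{WZ3}, seen on a scale on which diffusion drops out. The bifurcation is supercritical when $\Re\gamma<0$.

Assign to the pattern itself the speed $c_0:=0$, and define the \emph{coupling numbers}
\begin{equation}\label{kappa}
\kappa_j:=\frac{2\alpha_j\Re\beta_j}{c_j}\quad(1\le j\le m),\qquad \kappa_0:=2\Re\gamma-\sum_{j=1}^m\kappa_j .
\end{equation}
Up to normalization, $\kappa_0$ is the real part of the cubic coefficient in the ``Darcy'' model of \cite{WZ3}. An envelope traveling with speed $s$ carries with it the mean field $B_j=\alpha_j|A|^2/(s-c_j)$, and so has the effective Landau coefficient
\begin{equation}\label{Gamma}
\Gamma(s):=2\Re\gamma+\sum_{j=1}^m\frac{2\alpha_j\Re\beta_j}{s-c_j}=\kappa_0+\sum_{j=1}^m\frac{\kappa_js}{s-c_j}.
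\end{equation}

\begin{definition}
The bifurcation is \emph{exceptional} if $\kappa_0<0$, all of $\kappa_1,\dots,\kappa_m$ are nonpositive, and at most one of $\kappa_1,\dots,\kappa_m$ is nonzero.
\end{definition}

For $m\ge2$, an exceptional bifurcation requires some $\kappa_j$ to vanish. It is in this sense that a generic system with two or more conservation laws is not exceptional.

\subsection{Main results}
Our standing assumptions are collected in Hypothesis \ref{hyp} below.

\begin{theorem}[Failure of the Ginzburg--Landau scaling]\label{main1}
Assume Hypothesis \ref{hyp}, and suppose that the bifurcation is not exceptional. Then $R(\mu)/\sqrt\mu\to\infty$ as $\mu\to0^+$.

More precisely, for every $K>0$ there is $L>0$ such that, for all sufficiently small $\mu>0$, equation \eqref{eq} has a solution on $t\le0$, with spatial period $L/\mu+O(1)$, satisfying
\[
\lim_{t\to-\infty}\|u(t)\|_{L^\infty}=0,\qquad \|u(0)\|_{L^\infty}\ge K\sqrt\mu .
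\]
\end{theorem}

\begin{theorem}[Hard onset]\label{main2}
Assume Hypothesis \ref{hyp}, and suppose that $\Gamma(s)>0$ for some $s$ outside the convex hull of $\{c_0,\dots,c_m\}$. This holds in particular if $\kappa_j>0$ for the largest or the smallest of these speeds. Then there are $\delta_0,\mu_0>0$ such that
\[
R(\mu)\ge\delta_0\qquad\text{for all }0\le\mu\le\mu_0 .
\]
More precisely, for each such $\mu$ and each $a>0$ there is $u_0\in C_c^\infty(\RR)$, with $\|u_0\|_{L^\infty}\le a$ and $\int u_0=0$, whose solution exceeds $\delta_0$ in $L^\infty$ at some time. The data for $\mu=0$ can be chosen to have the same property for all $\mu$, of either sign, sufficiently near zero.
\end{theorem}

For $m=1$ both speeds are extreme, so that the onset is hard as soon as $\kappa_0>0$ or $\kappa_1>0$. In higher dimensions, $c_1$ and $\alpha_1$ become vectors and no sign condition is needed.

\begin{theorem}[Higher dimensions]\label{main3}
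Let $d\ge2$ and $m=1$, and let the system $u_t+\nabla\cdot f(u,\mu)=g(u,\mu)+D\Delta u$ on $\RR^d$ satisfy the version of Hypothesis \ref{hyp} stated in Section \ref{s:multid}. If $\Re\beta_1\ne0$ and the vectors $c_1,\alpha_1\in\RR^d$ are linearly independent, then the conclusions of Theorem \ref{main2} hold on $\RR^d$, whatever the value of $\gamma$.
\end{theorem}

The solutions of Theorem \ref{main1} lie on the unstable manifold of the constant state, and their conserved components have mean zero. Hence no ball of radius $O(\sqrt\mu)$ absorbs a neighborhood of the origin uniformly in the period, even at fixed mass. This is so even if the bifurcating wave is diffusively spectrally stable; see Example \ref{ex}.

Theorem \ref{main1} has two ingredients. In Theorem \ref{valid} we justify \eqref{env} on time intervals reaching back to $T=-\infty$. In Theorem \ref{class} we show that the solutions of \eqref{env} emanating from zero are uniformly bounded if and only if the bifurcation is exceptional.

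The hardest case is that in which all $\kappa_j$ are negative, so that every interaction damps the pattern. Here we use the initial disturbance to decide where and when the pattern appears. A patch of pattern scatters one mean mode into another, and two weak patches suffice to raise the growth rate along one characteristic by a fixed factor. A chain of such pairs, on decreasing length scales, raises it without bound.

Theorems \ref{main2} and \ref{main3} use a modulated front of speed $s$, whose amplitude fails to saturate because $\Gamma(s)>0$. The front outruns all characteristics, so that it is determined by its small leading tail. We construct it by spatial dynamics \cite{Ki,EW}. The closest earlier work is that of Hilder \cite{H}, who used such a reduction to obtain bounded invasion fronts for a dispersive Swift--Hohenberg equation coupled to a conservation law.

\subsection{Discussion and open problems}
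Our results do not conflict with the existence and stability theory of periodic waves, nor with finite-time approximation theorems such as \cite{vH,HSZ,BS}. They show that with conservation laws these do not combine into a description of all small solutions for all time, uniformly in the domain. In particular, the sign of the Landau constant no longer decides whether the onset is soft.

Several questions remain. We do not decide the exceptional case, which for $m=d=1$ is an open set of systems. There \eqref{env} obeys a maximum principle, but modulations on the Ginzburg--Landau scale are not covered by it. Theorem \ref{main1} gives no rate, and we do not know whether $R(\mu)\to0$ when all $\kappa_j<0$. Our data are specially prepared, and it would be interesting to know what small random data do. Finally, we take $D$ constant and strictly parabolic. Application to the physical vasculogenesis models would require an extension to quasilinear and partially parabolic systems.

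\section{Preliminaries}\label{s:prelim}

For $v\in\CC^n$, let $v_I$ denote its first $m$ components. Derivatives of $f$ and $g$ written without arguments are evaluated at $(0,0)$. The linearization $\cL(\mu)$ of \eqref{eq} about zero has symbol
\[
S(k,\mu)=-k^2D-ikf_u(0,\mu)+g_u(0,\mu).
\]

\begin{hypothesis}\label{hyp}
Let $1\le m\le n$.

\noindent(H1) The functions $f,g$ are smooth, and analytic near $(0,0)$, with $f(0,\mu)=g(0,\mu)=0$ and $g_I\equiv0$. The eigenvalues of the constant matrix $D$ have positive real part.

\noindent(H2) For some $k_*>0$, the matrix $S(k_*,0)$ has a simple eigenvalue $\lambda(k_*,0)=i\omega_*\in i\RR$, with $\Re\p_k^2\lambda(k_*,0)<0$ and $\Re\p_\mu\lambda(k_*,0)>0$. Its other eigenvalues have negative real part, as do all eigenvalues of $S(k,0)$ for $k\ne0,\pm k_*$.

\noindent(H3) The eigenvalues of the lower right $(n-m)\times(n-m)$ block of $g_u$ have negative real part. The $m$ eigenvalues of $S(k,0)$ that vanish at $k=0$ have real part at most $-\vartheta k^2$ for small $k$, for some $\vartheta>0$.

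\noindent(H4) In the frame \eqref{norm}, the map $v_I\mapsto(f_uv)_I$, $v\in\ker g_u$, has distinct, real, nonzero eigenvalues $c_1,\dots,c_m$.
\end{hypothesis}

By (H2), $\Re\p_k\lambda(k_*,0)=0$. Thus the frame \eqref{norm} is reached by subtracting a multiple of $u$ from $f$. We write $r(k,\mu)$ and $\ell(k,\mu)$ for smooth right and left eigenvectors of $\lambda$, with $\ell r=1$ and $|r|=1$, and omit the arguments at $(k_*,0)$.

\begin{lemma}\label{spec}
There are $\varrho\in(0,k_*/10)$ and $\vartheta,C>0$ such that the following hold for small $\mu\ge0$.
\begin{enumerate}
\item For $|k-k_*|\le\varrho$,
\[
\Re\lambda\le\tfrac35\mu-\vartheta(k-k_*)^2,\qquad |\lambda-i\omega_*|\le C\big(\mu+(k-k_*)^2\big).
\]
\item For $|k|\le2\varrho$, the $m$ small eigenvalues $\lambda_j(k,\mu)$ are analytic, with analytic dual eigenvectors $r_j(k,\mu)$, $\ell_j(k,\mu)$, and
\[
\p_k\lambda_j(0,0)=-ic_j,\qquad \Re\lambda_j\le-\vartheta k^2,\qquad |\lambda_j|\ge\vartheta|k|.
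\]
Moreover, $\lambda_j(0,\mu)=0$, and $\ell_j(0,\mu)v=0$ whenever $v_I=0$.
\item Let $\Pi_c$ be the spectral projection for the eigenvalue in (1) and its conjugate near $-k_*$, and $\Pi_0$ that for the eigenvalues in (2), each set equal to zero for other $k$. Then $\Pi_s:=I-\Pi_c-\Pi_0$ satisfies $|e^{tS(k,\mu)}\Pi_s|\le Ce^{-\vartheta(1+k^2)t}$ for all $k\in\RR$, $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from Taylor's theorem and \eqref{norm}. For (2), zero is a semisimple eigenvalue of $S(0,\mu)$ of multiplicity $m$, with left eigenvectors supported in the first $m$ components. The restriction of $S$ to the associated analytic invariant subspace \cite{K} is therefore $k$ times an analytic matrix. At $k=0$ this matrix is $-i$ times the real matrix of (H4), taken at parameter $\mu$, whose eigenvalues are simple, real, and nonzero. Hence $\lambda_j/k$ and $\Re\lambda_j/k^2$ are smooth, and the bounds follow from (H3)--(H4) by continuity. Assertion (3) follows by compactness for bounded $k$, and from (H1) for large $k$.
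\end{proof}

We write $r_j,\ell_j$ for the values at $(0,0)$, which we take to be real. Then $g_ur_j=0$ and $\ell_if_ur_j=c_j\delta_{ij}$.

Write \eqref{eq} as $u_t=\cL(\mu)u+\cN(u)$, and let $\cQ$ and $\cC$ be the symmetric quadratic and cubic parts of $\cN$. At output wave number $k$, their symbols are
\[
Q_{k,\mu}=\tfrac12(g_{uu}-ikf_{uu})(0,\mu),\qquad C_{k,\mu}=\tfrac16(g_{uuu}-ikf_{uuu})(0,\mu).
\]
We drop the subscript $\mu$ when $\mu=0$. Define $v_0\in\RR^n$ and $v_2\in\CC^n$ by
\[
g_uv_0+g_{uu}(r,\bar r)=0,\quad (v_0)_I=0,\qquad v_2=\big(2i\omega_*-S(2k_*,0)\big)^{-1}Q_{2k_*}(r,r).
\]
The coefficients of \eqref{env} are
\begin{equation}\label{coef}
\begin{gathered}
\alpha_j=\ell_j\big(f_uv_0+f_{uu}(r,\bar r)\big),\qquad \beta_j=2\ell Q_{k_*}(r,r_j),\\
\gamma=\ell\big(2Q_{k_*}(r,v_0)+2Q_{k_*}(\bar r,v_2)+3C_{k_*}(r,r,\bar r)\big).
\end{gathered}
\end{equation}
We shall need that
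\begin{equation}\label{null}
2\ell_j(k,\mu)Q_{k,\mu}=k\,q_j(k,\mu)\quad\text{with $q_j$ smooth},\qquad q_j(0,0)(r,\bar r)=-i\alpha_j .
\end{equation}
The factor $k$ is due to $g_I\equiv0$. To compute the value, note that $\ell_j(k,0)S(k,0)v_0=\lambda_j\ell_j(k,0)v_0=O(k^2)$. Hence $\ell_j(k,0)g_{uu}(r,\bar r)=-\ell_j(k,0)g_uv_0=-ik\ell_jf_uv_0+O(k^2)$, which gives \eqref{null}.

Next, we rewrite \eqref{env} as a single integral equation. Let
\[
I_jP(X,T):=\int_0^\infty P(X-c_jS,T-S)\,dS,\qquad 0\le j\le m,
\]
so that $(\p_T+c_j\p_X)I_jP=P$. By a \emph{seed} we mean a trigonometric polynomial $A_0(X)$, of any period. With $p=|A_0|^2$, consider
\begin{equation}\label{star}
P=p(X)\exp\Big(T+\sum_{j=0}^m\kappa_jI_jP\Big).
\end{equation}

\begin{lemma}\label{exist}
Equation \eqref{star} has a unique solution with $P=O(e^T)$ as $T\to-\infty$, and this solution continues as long as it is bounded. We have $P\le2\|p\|_\infty e^T$ for $T\le T_0$, where $T_0$ depends only on a bound for $\|p\|_\infty$. There is a solution of \eqref{env} with $|A|^2=P$ and $e^{-\lambda_\mu T}A\to A_0$ as $T\to-\infty$. On any interval of existence $(-\infty,T_1]$, we have $A=O(e^{T/2})$ and $P,B_j=O(e^T)$, together with all derivatives.
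\end{lemma}

\begin{proof}
For $T_0$ sufficiently negative, the right side of \eqref{star} is a contraction on $\{0\le P\le2\|p\|_\infty e^T\}$ in the norm $\sup_{T\le T_0}e^{-T}|P|$. Continuation is as for any Volterra equation. Derivatives of $P$ satisfy linear Volterra equations, and are bounded by Gronwall's inequality. Set
\[
B_j=-\alpha_j\p_XI_jP,\qquad A=A_0\exp\Big(\lambda_\mu T+I_0\big(\textstyle\sum_j\beta_jB_j+\gamma P\big)\Big).
\]
Since $2\Re\beta_jB_j=\kappa_j(\p_TI_jP-P)$, we have $|A|^2=P$ by \eqref{kappa} and \eqref{star}, and \eqref{env} follows.
\end{proof}

\begin{example}\label{ex}
Given distinct nonzero $c_1,\dots,c_m$ and real $\kappa_0,\dots,\kappa_m$ with sum $\bar\kappa<0$, consider
\[
\p_tw_j+\p_x\big(c_jw_j+c_j\kappa_j|z|^2\big)=\p_x^2w_j,\qquad
\p_tz=(\p_x-i)^2z+\tfrac12\Big(\mu+\sum_jw_j+\bar\kappa|z|^2\Big)z,
\]
with $w\in\RR^m$, $z\in\CC\cong\RR^2$. This system satisfies Hypothesis \ref{hyp} and is supercritical. Its coupling numbers are the given $\kappa_j$, up to a common positive factor.

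It has the periodic wave $w=0$, $z=\sqrt P e^{ix}$, where $P=\mu/|\bar\kappa|$. After factoring out $e^{ix}$, the linearization about this wave has constant coefficients. Write its eigenvalues at wave number $k$ as $\Lambda-k^2$. If $\Re\Lambda>0$, then elimination of $w$ gives
\[
P\sum_{j=0}^m\frac{\kappa_j}{\Lambda+ic_jk}=1,
\]
which is impossible when all $\kappa_j<0$. In that case the spectrum has real part at most $-k^2$, so the wave is diffusively stable. If $m\ge2$, Theorem \ref{main1} nonetheless applies.
\end{example}

\section{Multiscale expansion}\label{s:multi}

In this section, we show that solutions of \eqref{env} emanating from zero approximate exact solutions emanating from zero.

\begin{theorem}\label{valid}
Assume Hypothesis \ref{hyp}. Let $A_0$ be a seed of period $L$ whose solution $(A,B)$ exists on $(-\infty,T_1]$. Choose $\tilde\mu=\mu+O(\mu^2)$ so that $k_*L/\tilde\mu\in2\pi\ZZ$. Then for small $\mu>0$, equation \eqref{eq} has a solution of period $L/\tilde\mu$ on $t\le T_1/\mu$ such that
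\[
\sup_{x\in\RR,\ t\le T_1/\mu}e^{-\mu t/3}\Big|\mu^{-1/2}u(x,t)-\big(A(\tilde\mu x,\mu t)e^{i\theta}r+c.c.\big)\Big|\to0\qquad\text{as }\mu\to0.
\]
\end{theorem}

\subsection{Preliminary estimates}
Let $\e=\sqrt\mu$. For a function $v$ with Fourier coefficients $\hat v_k$, continuous in slow time, and likewise for a sequence of such coefficients, set
\[
\|v\|_{b,T}:=\sum_k\ \sup_{S\le T}e^{-bS/3}|\hat v_k(S)|,\qquad \|v\|_b:=\|v\|_{b,T_1}.
\]
This is a Wiener algebra norm, with the supremum inside the sum in the manner of \cite{CL}. We have $\|vw\|_{b+b',T}\le C\|v\|_{b,T}\|w\|_{b',T}$, and $\|v\|_{b,T}\le C\|v\|_{b',T}$ for $b\le b'$. Constants here and below may depend on $A_0$ and $T_1$, but not on $\mu$.

Let $\cG h=\int_{-\infty}^te^{(t-t')\cL}h(t')\,dt'$. Every part of $\cN$ has the form $h=h_0-\p_xh_1$ with $(h_0)_I=0$. For such $h$ and $b\ge1$, Lemma \ref{spec} gives
\begin{equation}\label{green}
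\|\cG\Pi_sh\|_{b,T}+\e\|\cG\Pi_0h\|_{b,T}\le C\big(\|h_0\|_{b,T}+\|h_1\|_{b,T}\big).
\end{equation}
For the second term, we have used that $\Pi_0h$ carries a factor $k$, and that $|k|/(k^2+\mu)\le1/\e$.

We index the critical modes by $k=k_*+\tilde\mu K$, where $K\in(2\pi/L)\ZZ$ and $|\tilde\mu K|\le\varrho$. Set $\Lambda_K=(\lambda(k,\mu)-i\omega_*)/\mu$. Given a sequence $F=(F_K)$ with $\|F\|_3<\infty$, define
\begin{equation}\label{u12}
\begin{gathered}
a_K(T)=e^{\Lambda_KT}\hat A_{0,K}+\int_{-\infty}^Te^{\Lambda_K(T-S)}F_K(S)\,dS,\\
u_1=\sum_Ka_K\,e^{ikx+i\omega_*t}\,r(k,\mu)+c.c.,\qquad u_2=\cG\cQ(u_1,u_1).
\end{gathered}
\end{equation}
The spectrum of $\cQ(u_1,u_1)$ lies within $2\varrho$ of $\{0,\pm2k_*\}$, so that it has no critical part. Estimate \eqref{green} would lose a factor $1/\e$ in $u_2$. The next lemma recovers this factor, using $c_j\ne0$.

\begin{lemma}\label{key}
For $F,F'$ in a fixed bounded set, we have $\|u_1\|_1+\|u_2\|_2\le C$, and
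\[
\|u_1-u_1'\|_{1,T}+\|u_2-u_2'\|_{2,T}\le C\int_{-\infty}^Te^{S/3}\|F-F'\|_{3,S}\,dS .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{spec}(1), $\Re\Lambda_K\le3/5$ and $1+|\Lambda_K|\le C(1-\Re\Lambda_K)$. For the finitely many $K$ with $\hat A_{0,K}\ne0$, we have $\Lambda_K\to\lambda_\mu$, whose real part exceeds $1/3$. It follows, term by term in $K$, that
\begin{equation}\label{abound}
\|a\|_1+\|\p_Ta\|_1\le C,\qquad \|a-a'\|_{3,T}+\|\p_T(a-a')\|_{3,T}\le C\|F-F'\|_{3,T}.
\end{equation}
Also,
\[
|a_K-a_K'|(T)\le e^{3T/5}\int_{-\infty}^Te^{2S/5}\,e^{-S}|F_K-F_K'|(S)\,dS .
\]
This proves the claims for $u_1$, and hence by \eqref{green} those for $\Pi_su_2$.

By \eqref{null}, the coefficient $M_{j,K}$ of $r_j(k,\mu)$ in $u_2$ at the wave number $k=\tilde\mu K$ solves
\begin{equation}\label{mean}
\p_tM_{j,K}=\lambda_j(k,\mu)M_{j,K}+k\,h_{j,K},\qquad h_{j,K}=\sum_{K'}q_{j,K,K'}\,a_{K+K'}\bar a_{K'} .
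\end{equation}
The numbers $q_{j,K,K'}$ are uniformly bounded, and tend to $-i\alpha_j$ for fixed $K,K'$ as $\mu\to0$. We have $M_{j,0}=0$. For $K\ne0$, integration by parts gives
\begin{equation}\label{parts}
M_{j,K}(T)=\frac{k}{\lambda_j}\Big(-h_{j,K}(T)+\int_{-\infty}^Te^{\lambda_j(T-S)/\mu}\,\p_Sh_{j,K}(S)\,dS\Big).
\end{equation}
Here $|k/\lambda_j|\le C$ and $\Re\lambda_j\le0$. By \eqref{abound}, $\|h\|_2+\|\p_Th\|_2\le C$, whence $\|M\|_2\le C$.

For differences, the first term in \eqref{parts} contributes at most $C\|a-a'\|_{1,T}$. Since $\|\p_T(h-h')\|_{4,S}\le C\|F-F'\|_{3,S}$ by \eqref{abound}, the second contributes at most $C\int_{-\infty}^Te^{2S/3}\|F-F'\|_{3,S}\,dS$.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{valid}]
We seek
\[
u=\e u_1+\e^2u_2+\e^{5/2}w_0+\e^{11/4}w_s,
\]
with $u_1,u_2$ as in \eqref{u12}, and with $w_0,w_s$ real and in the ranges of $\Pi_0,\Pi_s$. The unknowns $(F,w_0,w_s)$ are measured in $\|\cdot\|_3$. Let $E=\cN(u)-\e^2\cQ(u_1,u_1)$. Then $u$ solves \eqref{eq} provided that
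\begin{equation}\label{fix}
F_K=\e^{-3}e^{-i\omega_*t}\ell(k,\mu)\hat E_k,\qquad w_0=\e^{-5/2}\cG\Pi_0E,\qquad w_s=\e^{-11/4}\cG\Pi_sE,
\end{equation}
where $k=k_*+\tilde\mu K$. By analyticity of $f,g$ and Lemma \ref{key},
\[
E=\e^3\big(2\cQ(u_1,u_2)+\cC(u_1,u_1,u_1)\big)+2\e^{7/2}\cQ(u_1,w_0)+O(\e^{15/4}).
\]
The remainder has the form $h_0-\p_xh_1$ of \eqref{green}. Its order refers both to the norms $\|h_i\|_3$ and to their Lipschitz constants on bounded sets of unknowns.

The terms written out have spectrum within $3\varrho$ of $\{\pm k_*,\pm3k_*\}$, and so are annihilated by $\Pi_0$. By \eqref{green}, system \eqref{fix} therefore reads
\begin{equation}\label{fix2}
F=\Phi_\mu(F)+O(\e^{1/2}),\qquad w_0=O(\e^{1/4}),\qquad w_s=O(\e^{1/4}),
\end{equation}
again in norm and in Lipschitz constant, where $\Phi_\mu$ comes from the term of order $\e^3$. By Lemma \ref{key},
\[
\|\Phi_\mu(F)-\Phi_\mu(F')\|_{3,T}\le C\int_{-\infty}^Te^{S/3}\|F-F'\|_{3,S}\,dS .
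\]
Thus, on a given bounded set, $\Phi_\mu$ has Lipschitz constant at most $3C/N$ in the equivalent norm $\sup_{T\le T_1}\exp(-Ne^{T/3})\|F\|_{3,T}$. We fix $N$ so that this is at most $1/2$.

Let $F^0$ consist of the Fourier coefficients of $(\sum_j\beta_jB_j+\gamma|A|^2)A$ with $|\tilde\mu K|\le\varrho$. By Lemma \ref{exist}, $\sup_Te^{-T}|F^0_K|$ decays rapidly in $K$. We claim that
\begin{equation}\label{cons}
\|\Phi_\mu(F^0)-F^0\|_3\to0 .
\end{equation}
Take $F=F^0$ in \eqref{u12}. The proof of Lemma \ref{key} bounds the coefficients of $u_1$ and $u_2$, as functions of $K$, by summable sequences independent of $\mu$. By dominated convergence, it suffices to find their limits for fixed $K$, in the weighted supremum norms.

Since $\Lambda_K\to\lambda_\mu$, the first equation of \eqref{env} gives $a_K\to\hat A_K$. On the range of $\Pi_s$, the kernel of $\cG$ is concentrated at slow times of order $\mu$. Hence the coefficients of $\Pi_su_2$ converge to those of $|A|^2v_0+(A^2e^{2i\theta}v_2+c.c.)$. In \eqref{mean}, we have $\lambda_j/\mu\to-ic_jK$ and $k/\mu\to K$, so that
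\[
M_{j,K}\to-iK\alpha_j\int_{-\infty}^Te^{-ic_jK(T-S)}\hat P_K(S)\,dS=\hat B_{j,K}.
\]
Inserting these limits in $\Phi_\mu$ and comparing with \eqref{coef}, we obtain \eqref{cons}.

By the contraction mapping theorem, \eqref{fix2} has a solution at distance $o(1)$ from $(F^0,0,0)$. The corresponding $u$ is a bounded continuous solution of \eqref{eq} in the sense of distributions, hence smooth. The stated estimate follows, since $|v|\le e^{T/3}\|v\|_1$.
\end{proof}

\section{Amplification in the envelope equation}\label{s:amp}

Let $M\in(0,\infty]$ be the supremum of $P$, over all seeds and over the whole interval of existence.

\begin{theorem}\label{class}
$M<\infty$ if and only if the bifurcation is exceptional. In that case, $M\le1/|\kappa_0|$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{class}, there is a seed for which $|A|>2K$ at some point $(X_1,T_1)$. Since $\max_\theta|Ae^{i\theta}r+c.c.|\ge|A|$, the solution of Theorem \ref{valid} satisfies $\|u(T_1/\mu)\|_{L^\infty}\ge K\sqrt\mu$ for all small $\mu$. It tends to zero as $t\to-\infty$. A translation in time completes the proof.
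\end{proof}

The rest of this section contains the proof of Theorem \ref{class}. Whenever $\kappa_0<0$, we rescale $P$ so that $\kappa_0=-1$.

Suppose first that the bifurcation is exceptional, with $\kappa_1\le0$ and $\kappa_j=0$ for $j\ge2$. By \eqref{star}, the functions $y=1-P$ and $z=|\kappa_1|I_1\p_TP$ satisfy
\[
\p_Ty=P(z-y),\qquad (\p_T+c_1\p_X)z=|\kappa_1|P(y-z).
\]
Both are nonnegative for $T$ very negative. Since this linear system is cooperative, they remain so, and $P\le1$.

For the converse, \emph{we assume from now on that $M<\infty$}, and show that the bifurcation is exceptional. Enlarging $M$, we may take $M\ge1$.

\subsection{Layered seeds}
All solutions of \eqref{star} are now global. For seeds with $\|p\|_\infty\le C_0$ and for $T\le T_1$, Lemma \ref{exist} and $P\le M$ give $P\le Ce^T$, with $C=C(C_0,M,T_1)$. Using \eqref{star}, and then Gronwall's inequality in $\p_TP=P(1+\sum_j\kappa_jI_j\p_TP)$, we find
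\begin{equation}\label{unif}
P\le Cp(X)e^T,\qquad |\p_TP|\le Ce^T .
\end{equation}
Since $c_j\p_XI_jP=P-I_j\p_TP$, the functions $I_jP$ with $j\ge1$ are uniformly Lipschitz, however rough the seed may be.

\begin{lemma}\label{k0}
$\kappa_0<0$.
\end{lemma}

\begin{proof}
Take $A_0=\cos^nX$, with solution $P_n$. By \eqref{unif}, $I_jP_n(0,T)\to0$ for $j\ge1$. If $\kappa_0\ge0$, then $\liminf_nP_n(0,T)\ge e^T$ for every $T$, contradicting $P_n\le M$.
\end{proof}

We may thus take $\kappa_0=-1$. For a function $V(T)$, the solution of the logistic equation $\log\rho=V-I_0\rho$ is $\rho=\cR[V]$, where
\begin{equation}\label{logi}
\frac1{\cR[V](T)}=e^{-V(T)}+\int_0^\infty e^{V(T-S)-V(T)}\,dS .
\end{equation}
From this formula,
\begin{equation}\label{lip}
\big|\log\cR[V](T)-\log\cR[V'](T)\big|\le2\sup_{S\le T}|V-V'|(S).
\end{equation}

The next lemma lets us confine the pattern to thin layers, occupying a prescribed fraction $\chi(X)$ of space.

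\begin{lemma}\label{dilute}
Let $\chi:\RR\to[0,1]$ be piecewise continuous with compact support, and let $\phi:\RR\to\RR$ be continuous. There is a continuous function $\rho>0$ on $\RR^2$, with $\rho=O(e^T)$ as $T\to-\infty$ locally uniformly in $X$, such that
\begin{equation}\label{dil}
\rho=\cR[\phi(X)+T+H],\qquad H=\sum_{j=1}^m\kappa_jI_j(\chi\rho),
\end{equation}
and such that $\rho\le M$ for $X$ in the essential support of $\chi$.
\end{lemma}

\begin{proof}
Choose uniformly bounded sets $E_n$ with $1_{E_n}\to\chi$ weakly-$*$. By taking Fej\'er means of $1_{E_n}e^{\phi/2}$ on increasing periods, choose uniformly bounded seeds with $p_n-1_{E_n}e^\phi\to0$ in $L^1_{loc}$. Set $H_n=\sum_{j\ge1}\kappa_jI_jP_n$. Then \eqref{star} reads
\[
P_n=\frac{p_ne^{T+H_n}}{1+p_nI_0(e^{T+H_n})}.
\]
By \eqref{unif}, $|H_n|\le Ce^T$ on each half-plane $T\le T_1$, and a subsequence of $H_n$ converges locally uniformly to some $H$. Define $\rho$ by the first equation of \eqref{dil}. On compact sets,
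\[
|P_n-1_{E_n}\rho|\le C|p_n-1_{E_n}e^\phi|+o(1).
\]
For $j\ge1$, the integral $I_j$ may be parametrized by $X$. Hence $I_jP_n\to I_j(\chi\rho)$ pointwise, which is the second equation. Finally, $1_{E_n}P_n\le1_{E_n}M$ gives $\chi\rho\le\chi M$ in the weak limit.
\end{proof}

\subsection{A mean mode with positive coupling}

\begin{proposition}\label{pos}
$\kappa_j\le0$ for all $j\ge1$.
\end{proposition}

\begin{proof}
Suppose that $\kappa_j>0$. Reflecting $X$ if necessary, we may assume $c_j>0$. We shall switch the pattern on along a $j$-characteristic, in a medium so dilute that the other modes affect only the timing.

\emph{Step 1: the resonant mode alone.} Consider the problem
\begin{equation}\label{gour}
\p_\zeta h=\rho_*:=\cR[\xi+\zeta+h],\qquad h(\xi,0)=0,
\end{equation}
with $\cR$ acting in $\xi$. By \eqref{logi}--\eqref{lip}, this is a locally Lipschitz ODE in the space of continuous functions of $\xi\in[-\infty,\infty]$, and $\rho_*(-\infty,\zeta)=0$, $\rho_*(+\infty,\zeta)=1$. We claim that $\rho_*(\xi_1,\zeta_1)>M+1$ at some point of the domain of existence.

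If not, the solution is global. Now $\tilde h=e^{\xi+\zeta}$ solves the differential equation in \eqref{gour}, since $\cR[\xi+\zeta+e^{\xi+\zeta}]=e^{\xi+\zeta}$. Fix $\eta_1$ with $e^{\eta_1}>M+1$. By \eqref{lip}, the function $d(\zeta)=\sup_{\xi\le\xi_0}|h-\tilde h|$ satisfies
\[
d(\zeta)\le e^{\xi_0}+\int_0^\zeta e^{\xi_0+\zeta'}\big(e^{2d(\zeta')}-1\big)\,d\zeta' .
\]
On $[0,\eta_1-\xi_0]$, the weight $e^{\xi_0+\zeta'}$ has integral at most $e^{\eta_1}$. Thus $d\to0$ uniformly on this interval as $\xi_0\to-\infty$. Then $\rho_*(\xi_0,\eta_1-\xi_0)\to e^{\eta_1}$, a contradiction. This proves the claim.

\emph{Step 2: an approximate solution.} For small $\delta>0$, put
\[
\xi=T-X/c_j,\qquad \zeta=\delta\kappa_jX/c_j,\qquad J=\{X:0\le\zeta\le\zeta_1\},\qquad \chi=\delta1_J .
\]
Regard $\rho_*$ as a function on $J\times\RR$, and let $H_*=\sum_{i\ge1}\kappa_iI_i(\chi\rho_*)$. The term $i=j$ is exactly $h$. Along any other characteristic, $\xi$ is affine with nonzero slope, and $J$ is crossed in time $O(1/\delta)$. Since $\rho_*-1_{\xi>0}\to0$ as $|\xi|\to\infty$, uniformly in $\zeta$, we have
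\[
H_*=h+G+o(1),\qquad G:=\sum_{i\ne0,j}\kappa_iI_i(\chi1_{\xi>0}),
\]
uniformly on $J\times\RR$ as $\delta\to0$. The function $G$ is continuous, with $|G|\le C$ and $|\p_TG|\le C\delta$.

On $J$, choose $\phi(X)=\zeta-X/c_j-G(X,X/c_j)$. Then
\[
\phi+T+H_*=\xi+\zeta+h+G_1+o(1),
\]
where $G_1$ is bounded, has Lipschitz constant $C\delta$ in $\xi$, and vanishes at $\xi=0$. Adding $G_1$ to $V=\xi+\zeta+h$ changes the right side of \eqref{logi} by $O(\delta+\delta|\xi|e^{-\xi})$. Both before and after this change, $\cR=O(\min\{1,e^\xi\})$. So $\cR$ itself changes by $O(\delta)$, and by \eqref{lip},
\begin{equation}\label{res}
\cR[\phi+T+H_*]=\rho_*+o(1)\qquad\text{uniformly on }J\times\RR .
\end{equation}

\emph{Step 3: comparison.} Let $(\rho,H)$ be given by Lemma \ref{dilute}, and let $d(T)$ now be the supremum of $|H-H_*|$ over $J\times(-\infty,T]$. By \eqref{lip}, \eqref{res}, and $\rho\le M$, we have $|\rho-\rho_*|\le Cd(T)+o(1)$ on $J$. Moreover, $|H|\le C$, so that $\rho$ and $\rho_*$ are at most $Ce^\xi\le Ce^T$. Negative times thus contribute $O(\delta)$ to $H-H_*$, and
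\[
d(T)\le C\delta+C\delta\int_0^T\big(d(S)+o(1)\big)\,dS,\qquad T\ge0 .
\]
By Gronwall's inequality, $d=o(1)$ up to times of order $1/\delta$. These include the point $(\xi_1,\zeta_1)$, at which therefore $\rho>M$ for small $\delta$. This contradicts Lemma \ref{dilute}.
\end{proof}

\subsection{Two mean modes with negative coupling}
Discard the mean modes with $\kappa_j=0$, which do not appear in \eqref{star}, and write $a_j=-\kappa_j>0$ for the rest. It remains to derive a contradiction when $m\ge2$ modes are left.

After reflection and relabeling, $c:=c_m$ is positive and is the largest speed. Put $\xi=T-X/c$. Every half-plane $\{\xi\le\xi'\}$ contains the backward characteristics issuing from its points. Given $\chi$ and $\phi$, let
\[
w[\rho]:=\phi(X)+T-I_0\rho-\sum_{j=1}^ma_jI_j(\chi\rho).
\]
Equation \eqref{dil} is $\log\rho=w[\rho]$. On large scales it becomes an obstacle problem.

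\begin{definition}
A \emph{configuration} consists of $\chi\in C_c^\infty(\RR;[0,1])$, a continuous $\phi$, and a bounded function $\tilde\rho\ge0$ on $\{X\in\operatorname{supp}\chi,\ \xi\le0\}$, vanishing for $T$ very negative, such that on this set
\[
w[\tilde\rho]\le0,\qquad \tilde\rho\,w[\tilde\rho]=0 .
\]
Its \emph{output} is the function
\begin{equation}\label{out}
W(\xi):=\xi-\frac{a_m}{c}\int\chi(X)\,\tilde\rho(X,\xi+X/c)\,dX,\qquad\xi\le0 .
\end{equation}
\end{definition}

Far to the right, where only the fastest mode has arrived, the growth rate of the pattern is $W'(\xi)$. We first transfer the bound $M$ to configurations, by a monotonicity argument in the spirit of \cite{Mi}.

\begin{lemma}\label{mono}
Every configuration satisfies $\tilde\rho\le M$ almost everywhere on $\{\chi>0\}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{dilute} to $\chi(X/N)$ and $N\phi(X/N)$, with $N\ge1$, and set $\rho_N(X,T)=\rho(NX,NT)$. On $\operatorname{supp}\chi$,
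\[
w[\rho_N]=N^{-1}\log\rho_N,\qquad \rho_N\le\min\{M,e^{N(\phi+T)}\}.
\]
With $d=\rho_N-\tilde\rho$, the conditions on $\tilde\rho$ give
\[
d\,\big(w[\tilde\rho]-w[\rho_N]\big)\le N^{-1}\big(\rho_N|\log\rho_N|+\tilde\rho\log M\big).
\]
Multiplying by $\chi$ and integrating over $\{\xi\le\xi'\}$, for any $\xi'\le0$, we get
\[
\iint\chi d\,I_0d+\sum_{j=1}^ma_j\iint\chi d\,I_j(\chi d)\le\frac CN .
\]
Along a $j$-characteristic, $\chi d\,I_j(\chi d)$ is the derivative of $\frac12(I_j(\chi d))^2$. Each term of the sum is therefore nonnegative. In the same way, the first term equals $\frac12\int\chi\,(I_0d)^2(X,\xi'+X/c)\,dX$. Hence $I_0\rho_N\to I_0\tilde\rho$ in $L^2(\chi\,dX)$ on each line $\xi=\xi'$. Since $\p_TI_0\rho_N\le M$, the claim follows.
\end{proof}

We now build configurations that violate this bound. Suppose that the pattern is switched on at $T=0$ throughout $\operatorname{supp}\chi$, in the presence of a smooth ambient growth rate $Y(X,T)$. The condition that $w$ remain zero is the linear equation
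\begin{equation}\label{dev}
\rho=Y-\sum_{j=1}^ma_j\p_TI_j(\chi\rho)\quad(T>0),\qquad\rho=0\quad(T<0).
\end{equation}
In terms of $z_j=-a_j\p_TI_j(\chi\rho)$, with $\rho=Y+\sum_jz_j$, Duhamel's formula shows that \eqref{dev} is equivalent to
\begin{equation}\label{sym}
\frac1{a_j}(\p_T+c_j\p_X)z_j+\chi\sum_{i=1}^m\p_Tz_i=-\chi\p_TY,\qquad
z_j\big|_{T=0}=\frac{-a_j\chi Y}{1+\chi\sum_ia_i}.
\end{equation}
This is a symmetric hyperbolic system with smooth coefficients and data. Thus \eqref{dev} has a unique solution that is smooth for $T\ge0$. On compact subsets of $\{T\ge0\}$, it depends continuously in $C^\infty$ on $Y\in C^\infty$.

The following lemma is the only place where we use $m\ge2$.

\begin{lemma}[Amplifier]\label{ampl}
There are $\chi_*\in C_c^\infty(\RR;[0,1])$ and $\xi_*,\eta>0$ with the following properties. Let $\rho$ solve \eqref{dev} with $Y=1$ and $\chi=\chi_*$, and define $W_*$ on $(-\infty,\xi_*]$ by the formula in \eqref{out}. Then:
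\begin{enumerate}
\item $\xi_*+X/c>0$ on $\operatorname{supp}\chi_*$;
\item $\rho\ge3/4$ for $X\in\operatorname{supp}\chi_*$, $T\ge0$, $\xi\le\xi_*$;
\item $W_*$ is smooth, $W_*'\ge3/4$, and $W_*'(\xi_*)=1+2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth, supported within distance $b$ of $\{0,1\}$, and positive at $0$ and $1$. Take $\chi_*=\delta\psi$. The energy estimates for \eqref{sym} give $z=O(\delta)$, with all derivatives, on bounded time intervals. Inserting this in \eqref{sym}, we find
\[
\rho=1-\delta\sum_{j=1}^ma_j\psi(X-c_jT)+O(\delta^2),\qquad T\ge0 .
\]
The integral defining $W_*$ runs over $X\ge-c\xi$ and has a smooth integrand. So $W_*$ is smooth, and $W_*'=1+O(\delta)$ on every half-line $\xi\le\text{const}$. For $\xi$ in a bounded subset of $(b/c,\infty)$,
\begin{gather*}
W_*(\xi)=\xi-\frac{\delta a_m}c\int\psi+\delta^2E(\xi)+O(\delta^3),\\
E(\xi):=\frac{a_m}c\sum_{j=1}^ma_j\int\psi(X)\,\psi\big(X-c_j(\xi+X/c)\big)\,dX .
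\end{gather*}
The function $E$ is positive at each point of the finite set
\[
\Sigma=\Big\{\frac{x-x'}{c_j}-\frac xc:\ x,x'\in\{0,1\},\ 1\le j\le m\Big\},
\]
and vanishes outside an $O(b)$ neighborhood of $\Sigma$. Since $m\ge2$, there is a speed $c_j<c$. Then $\Sigma$ contains a positive number, namely $1/c_j-1/c$ if $c_j>0$, and $1/|c_j|$ if $c_j<0$.

For small $b$, there are consequently $b/c<\xi'<\xi''$ with $E(\xi')=0<E(\xi'')$. For small $\delta$, the mean value theorem gives $\xi_*\in(\xi',\xi'')$ with $W_*'(\xi_*)>1$. All the assertions follow.
\end{proof}

\begin{proposition}\label{chain}
Suppose that a configuration has smooth output $W$, with $W'>0$ and $W'(0)=K$. Then there is a configuration whose output $\widetilde W$ is smooth, with $\widetilde W'>0$ and $\widetilde W'(0)\ge(1+\eta)K$, and for which $\tilde\rho\ge K/2$ on a nonempty open subset of $\{\chi>0,\ \xi<0\}$.
\end{proposition}

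\begin{proof}
We add a small copy of the amplifier far to the right. For $\sigma>0$ small and $X_0$ large, put $T_0=X_0/c-\sigma\xi_*$ and
\[
X'=\frac{X-X_0}\sigma,\qquad T'=\frac{T-T_0}\sigma,\qquad \xi'=T'-\frac{X'}c=\xi_*+\frac\xi\sigma .
\]
Let $\chi_1(X)=\chi_*(X')$. Extend $W$ smoothly past $0$. Let $\rho_1$ solve \eqref{dev} with $\chi=\chi_1$ and $Y=W'(\xi)$, with starting time $T_0$ in place of $0$.

Equation \eqref{dev} is linear, and keeps its form in the primed variables. In these variables it does not involve $X_0$, and $Y\to K$ in $C^\infty_{loc}$ as $\sigma\to0$. Hence $\rho_1/K$ converges to the solution of Lemma \ref{ampl}. In particular, $\rho_1\ge K/2$ for $X\in\operatorname{supp}\chi_1$, $T\ge T_0$, $\xi\le0$, if $\sigma$ is small. Set
\[
\widetilde W(\xi)=W(\xi)-\frac{a_m}c\int\chi_1(X)\,\rho_1(X,\xi+X/c)\,dX .
\]
This function is smooth. It equals $W$ for $\xi'\le-C$, while $\widetilde W'=KW_*'(\xi')+o(1)$ for $-C\le\xi'\le\xi_*$. We fix $\sigma$ so small that $\widetilde W$ has the required properties.

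It remains to check that $\chi+\chi_1$, with $\tilde\rho$ extended by $\rho_1$, gives a configuration. Both $\tilde\rho$ and $\rho_1$ vanish for $\xi\le-C'$, where $C'$ is independent of $X_0$. Along a backward $j$-characteristic with $1\le j<m$, the variable $\xi$ decreases by $|1/c_j-1/c|>0$ per unit distance. For $X_0$ large, these modes therefore do not connect the old and new parts within $\{\xi\le0\}$. The fastest mode carries information only from left to right.

Thus $w$ is unchanged on $\operatorname{supp}\chi$, while on $\operatorname{supp}\chi_1$ it is
\[
w=\phi(X)+X/c+W(\xi)-I_0\rho_1-\sum_{j=1}^ma_jI_j(\chi_1\rho_1).
\]
There we take $\phi(X)=-X/c-W(T_0-X/c)$, noting that $T_0-X/c<0$ by Lemma \ref{ampl}(1). We extend $\phi$ continuously elsewhere. For $T\le T_0$, we have $w=W(\xi)-W(T_0-X/c)\le0$, with equality at $T=T_0$. For $T>T_0$, we have $\p_Tw=0$ by \eqref{dev}. This is a configuration, and its output is $\widetilde W$.
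\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{class}]
Start from the empty configuration, for which $W(\xi)=\xi$. After $N+1$ applications of Proposition \ref{chain}, we have $\tilde\rho\ge(1+\eta)^N/2$ on an open subset of $\{\chi>0\}$. For large $N$ this contradicts Lemma \ref{mono}. So at most one mean mode has $\kappa_j\ne0$. By Lemma \ref{k0} and Proposition \ref{pos}, the bifurcation is exceptional.
\end{proof}

\section{Center manifold reduction and hard onset}\label{s:hard}

In this section, we prove Theorems \ref{main2} and \ref{main3}. Reflection of $x$ changes the signs of $s$, $c_j$, and $\alpha_j$, and leaves $\Gamma(s)$ unchanged. We may therefore assume that
\[
s>\max\{0,c_1,\dots,c_m\},\qquad \Gamma(s)>0 .
\]
Perturbing $s$, we may also assume that $\Omega:=\omega_*+sk_*\ne0$.

\subsection{The reduction procedure}

\begin{proposition}\label{front}
For small $\delta>0$ and $0\le\mu\le\delta^2$, equation \eqref{eq} has a continuous solution $U(x-st,\Omega t)$ on $\{x\ge st\}$, with $U(\zeta,\tau)$ of period $2\pi$ in $\tau$, such that
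\[
\tfrac34\,\delta e^{-C\delta^2\zeta}\le\max_\tau|U(\zeta,\tau)|\le C\delta,\qquad \lim_{\zeta\to+\infty}\max_\tau|U(\zeta,\tau)|=0 .
\]
The constant $C$ is independent of $\delta$ and $\mu$.
\end{proposition}

\begin{proof}
With $V=DU_\zeta+sU-f(U,\mu)$, the equation becomes
\begin{equation}\label{sd}
U_\zeta=D^{-1}\big(V+f(U,\mu)-sU\big),\qquad V_\zeta=\Omega U_\tau-g(U,\mu).
\end{equation}
We pose \eqref{sd} in $\mathcal X=H^1_{per}\times H^{1/2}_{per}$, on which the nonlinearity is smooth. Its linearization $\mathcal A$ at zero, for $\mu=0$, has domain $H^{3/2}_{per}\times H^1_{per}$.

We use the following form of the center manifold theorem \cite[Ch.~2]{HI}. Suppose that $\mathcal A$ has compact resolvent, with $\|(ik-\mathcal A)^{-1}\|\le C/|k|$ for large real $k$. Then for small $\mu$ there is a locally invariant manifold, of any prescribed finite smoothness in state and parameter. It is a graph over the spectral subspace of the imaginary eigenvalues, and is tangent to it for $\mu=0$. It contains all small equilibria, and is invariant under translations in $\tau$.

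To check the hypothesis, note that $\mathcal A$ is a bounded perturbation of $(U,V)\mapsto(D^{-1}V,\Omega U_\tau)$. On the mode $e^{il\tau}$, $l\ne0$, in the variables $(|l|^{1/2}U,V)$, the latter operator is $|l|^{1/2}$ times a matrix depending only on the sign of $l$. The eigenvalues $\nu$ of this matrix satisfy $\nu^2=\pm i\Omega/b$, with $b$ an eigenvalue of $D$. None is imaginary, since $\Re b>0$. The resolvent bound and compactness follow.

Next, $ik$ is an eigenvalue of $\mathcal A$ on the mode $l$ if and only if
\[
\det\big(S(k,0)+isk-il\Omega\big)=0,
\]
and its multiplicity is the order of this zero. By Hypothesis \ref{hyp} and $\Omega\ne0$, the real roots are $(k,l)=\pm(k_*,1)$ and $(0,0)$. The first two are simple, since $s\ne0$. The last has order $m$, since $s\ne c_j$, with eigenvectors $(r_j,(s-f_u)r_j)$. Thus the center manifold has dimension $m+2$.

The $\tau$-averages of $\ell_jV$ are first integrals of \eqref{sd}. By $s\ne c_j$, they are coordinates on $\ker\mathcal A$. Setting them equal to zero gives a two-dimensional invariant manifold through the origin, parametrized by $A\in\CC$, on which
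\[
U=Ae^{i\tau}r+c.c.+O(|A|^2+|\mu||A|).
\]
By translation invariance in $\tau$, the reduced equation has the form
\[
A_\zeta=(ik_*+h)A,\qquad h=h_1\mu+h_2|A|^2+O\big((|\mu|+|A|^2)^2\big).
\]

We compute $h_1$ and $h_2$ by matching powers. At quadratic order, the second harmonic of $U$ is $A^2e^{2i\tau}v_2$, and its mean is $|A|^2\bar v$, where
\[
g_u\bar v+g_{uu}(r,\bar r)=0,\qquad \ell_j\big((s-f_u)\bar v-f_{uu}(r,\bar r)\big)=0 .
\]
The second condition expresses the vanishing of the first integrals. Hence $\bar v=v_0+\sum_j\alpha_jr_j/(s-c_j)$. On $Ae^{i\tau}$, the derivative $\p_t$ acts as $i\omega_*-sh$, and $\p_x$ acts as $ik_*+h$. Applying $\ell$ to the first harmonic of \eqref{eq}, and using $\p_k\lambda(k_*,0)=0$, we obtain
\[
-sh_1=\lambda_\mu,\qquad -sh_2=\gamma+\sum_{j=1}^m\frac{\alpha_j\beta_j}{s-c_j}.
\]
Therefore $P=|A|^2$ satisfies
\[
P_\zeta=-\frac Ps\Big(\mu+\Gamma(s)P+O\big((|\mu|+P)^2\big)\Big).
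\]
For $0\le\mu\le\delta^2$, the solution with $P(0)=\delta^2$ decreases to zero as $\zeta\to+\infty$, with $P_\zeta\ge-C\delta^2P$. The first Fourier coefficient of $U$ has modulus $|A|(1+O(\delta))$, which gives the result.
\end{proof}

\subsection{Emergence from small data}
We now show that the front develops from its own tail, using an exponential weight as in \cite{Sa}.

\begin{lemma}\label{weight}
There are $\eta,\nu,C>0$ such that $\cL_\eta:=e^{\eta\zeta}(\cL(0)+s\p_\zeta)e^{-\eta\zeta}$ satisfies
\[
\|e^{t\cL_\eta}\|_{L^\infty\to L^\infty}+t^{1/2}\|e^{t\cL_\eta}\p_\zeta\|_{L^\infty\to L^\infty}\le Ce^{-\nu t}.
\]
\end{lemma}

\begin{proof}
The symbol of $\cL_\eta$ is $S(k+i\eta,0)+isk-s\eta$. By Taylor expansion, near $k_*$ and near $0$ respectively,
\begin{align*}
\Re\lambda(k+i\eta,0)&\le-\vartheta(k-k_*)^2+C\eta|k-k_*|+C\eta^2\le C'\eta^2,\\
\Re\lambda_j(k+i\eta,0)&\le c_j\eta-\vartheta k^2+C\eta|k|+C\eta^2\le c_j\eta+C'\eta^2 .
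\end{align*}
The first bound holds also near $-k_*$. All other eigenvalues remain uniformly stable for small $\eta$. Since $s>\max\{0,c_j\}$, we may fix $\eta$ so small that the spectrum of the symbol lies in $\{\Re z\le-\nu'(1+k^2)\}$ for some $\nu'>0$. The claim is now the standard $L^1$ bound on the kernel of an exponentially stable constant-coefficient parabolic system, and on its derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\psi$ be a smooth cutoff with values in $[0,1]$, equal to $0$ for $\zeta\le0$ and to $1$ for $\zeta\ge1$. Let $U$ be as in Proposition \ref{front}. Let $u$ solve \eqref{eq} with data
\[
u_0(x)=\psi(x-x_0)U(x,0),
\]
where $x_0>0$ is so large that $\|u_0\|_{L^\infty}\le a/2$. We claim that $\|u(t)\|_{L^\infty}>\delta/4$ at some time, provided that $\delta$ is small, independently of $a$. To show this, we may suppose that $u$ is global, with $|u|\le\delta$.

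In the variable $\zeta=x-st$, the difference $v=u-\psi(\zeta)U(\zeta,\Omega t)$ satisfies
\[
v_t=(\cL(0)+s\p_\zeta)v+\p_\zeta(b_1v+h_1)+b_0v+h_0 .
\]
Here $b_0,b_1=O(\delta)$, by the mean value theorem and $\mu\le\delta^2$. The cutoff errors $h_0,h_1$ are $O(\delta)$ and supported in $0\le\zeta\le1$. They contain no derivatives of $U$, since $[\p_\zeta^2,\psi]U=2(\psi'U)_\zeta-\psi''U$.

As $v(0)$ has compact support, $N(t)=\|e^{\eta\zeta}v(t)\|_{L^\infty}$ is locally bounded in $t$. By Lemma \ref{weight},
\[
N(t)\le Ce^{-\nu t}N(0)+C\delta\int_0^t\big(1+(t-t')^{-1/2}\big)e^{-\nu(t-t')}\big(N(t')+1\big)\,dt' .
\]
For small $\delta$, it follows that $N$ is bounded, and then that $\limsup_{t\to\infty}N(t)\le C_1\delta$. The constant $C_1$ is independent of $\delta$, $\mu$, and $x_0$.

Choose $\zeta_1\ge1$ with $C_1e^{-\eta\zeta_1}\le1/8$. Then fix $\delta$ so small that $\max_\tau|U(\zeta_1,\tau)|\ge\delta/2$. Since $\Omega\ne0$, we obtain $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}\ge3\delta/8$, which proves the claim. Set $\delta_0=\delta/4$ and $\mu_0=\delta^2$.

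Finally, let $t_1$ be a time at which $\|u(t_1)\|_{L^\infty}>\delta_0$. Suppose that $\mu_n\to\mu$, and that $u_{0,n}\to u_0$ locally uniformly. If the corresponding solutions remained bounded by $\delta_0$ on $[0,t_1]$, a subsequence would converge to $u$, by parabolic compactness and uniqueness of bounded solutions. This is impossible. We may choose $u_{0,n}\in C_c^\infty$ with norm at most $a$, and arrange $\int u_{0,n}=0$ by adding a low, wide bump far away. This gives the remaining assertions.
\end{proof}

\subsection{Higher dimensions}\label{s:multid}
For the system of Theorem \ref{main3}, the symbol is $S(k,\mu)=-|k|^2D-ik\cdot f_u(0,\mu)+g_u(0,\mu)$, $k\in\RR^d$. We assume (H1)--(H3) with $m=1$ and $k_*\in\RR^d\setminus\{0\}$, where now the Hessian of $\Re\lambda$ at $k_*$ is negative definite. Again we pass to the frame in which $\nabla_k\lambda(k_*,0)=0$. Since $f$ has $d$ components, $c_1=\ell_1f_ur_1$ and the coefficient $\alpha_1$ of \eqref{coef} are vectors in $\RR^d$.

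\begin{proof}[Proof of Theorem \ref{main3}]
By linear independence, there is a unit vector $\mathbf n$, not parallel to $k_*$, with $c_1\cdot\mathbf n>0$ and $(\alpha_1\cdot\mathbf n)\Re\beta_1>0$. For $s$ slightly greater than $c_1\cdot\mathbf n$,
\[
\Gamma:=2\Re\gamma+\frac{2(\alpha_1\cdot\mathbf n)\Re\beta_1}{s-c_1\cdot\mathbf n}>0 .
\]
Write $k_*=k_\parallel\mathbf n+k_\perp$, with $0\ne k_\perp\perp\mathbf n$. We seek $U(\zeta,\tau)$, where
\[
\zeta=\mathbf n\cdot x-st,\qquad \tau=k_\perp\cdot x+\Omega t,\qquad \Omega=\omega_*+sk_\parallel .
\]
The first equation of \eqref{sd} holds with $\mathbf n\cdot f$ in place of $f$, and the second becomes
\[
V_\zeta=\Omega U_\tau+\big(k_\perp\cdot f(U,\mu)\big)_\tau-|k_\perp|^2DU_{\tau\tau}-g(U,\mu).
\]
We now take $\mathcal X=H^1_{per}\times L^2_{per}$, on which the nonlinearity is again smooth. On the mode $l$, in the variables $(|l|U,V)$, the principal part is $|l|$ times a fixed matrix with eigenvalues $\pm|k_\perp|$. This gives the resolvent bound.

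An imaginary eigenvalue $ik$ requires $k\mathbf n+lk_\perp\in\{0,\pm k_*\}$. Hence $(k,l)=(0,0)$ or $\pm(k_\parallel,1)$, and all three are simple. The average of $\ell_1V$ is still a first integral. The computation in Proposition \ref{front} therefore applies, with $c_1\cdot\mathbf n$ and $\alpha_1\cdot\mathbf n$ in place of $c_1$ and $\alpha_1$, and yields a front with the same bounds.

Since $m=1$, the eigenvalue $\lambda_1$ is simple, hence analytic near $k=0$ in $\CC^d$. Lemma \ref{weight} thus holds on $L^\infty(\RR^d)$, with $k+i\eta\mathbf n$ in place of $k+i\eta$ and $\nabla$ in place of $\p_\zeta$. The proof of Theorem \ref{main2} then goes through as before. The only change is that $v(0)$ is supported in a slab of bounded $\zeta$, on which the weight is still bounded.
\end{proof}

\begin{thebibliography}{GLSZ}

\bibitem[BS]{BS} T. Belin and G. Schneider, \emph{A Ginzburg-Landau approximation theorem for quasilinear pattern-forming systems in uniformly local Sobolev spaces}, arXiv:2608.19035.

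\bibitem[CL]{CL} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations 121 (1995).

\bibitem[E1]{E1} W. Eckhaus, \emph{Studies in non-linear stability theory}, Springer, 1965.

\bibitem[E2]{E2} W. Eckhaus, \emph{The Ginzburg--Landau manifold is an attractor}, J. Nonlinear Sci. 3 (1993).

\bibitem[EW]{EW} J.-P. Eckmann and C. E. Wayne, \emph{Propagating fronts and the center manifold theorem}, Comm. Math. Phys. 136 (1991).

\bibitem[GLSZ]{GLSZ} N. Gauss, A. Logioti, G. Schneider, and D. Zimmermann, \emph{Global existence for long wave Hopf unstable spatially extended systems with a conservation law}, arXiv:2401.12660.

\bibitem[HSZ]{HSZ} T. H\"acker, G. Schneider, and D. Zimmermann, \emph{Justification of the Ginzburg--Landau approximation in case of marginally stable long waves}, J. Nonlinear Sci. 21 (2011).

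\bibitem[HI]{HI} M. Haragus and G. Iooss, \emph{Local bifurcations, center manifolds, and normal forms in infinite-dimensional dynamical systems}, Springer, 2011.

\bibitem[vH]{vH} A. van Harten, \emph{On the validity of the Ginzburg--Landau equation}, J. Nonlinear Sci. 1 (1991).

\bibitem[H]{H} B. Hilder, \emph{Modulating traveling fronts in a dispersive Swift-Hohenberg equation coupled to an additional conservation law}, arXiv:2110.10715.

\bibitem[K]{K} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1976.

\bibitem[Ki]{Ki} K. Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations 45 (1982).

\bibitem[MC]{MC} P. C. Matthews and S. M. Cox, \emph{Pattern formation with a conservation law}, Nonlinearity 13 (2000).

\bibitem[M]{M} A. Mielke, \emph{The Ginzburg--Landau equation in its role as a modulation equation}, in Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002.

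\bibitem[MS]{MS} A. Mielke and G. Schneider, \emph{Attractors for modulation equations on unbounded domains: existence and comparison}, Nonlinearity 8 (1995).

\bibitem[Mi]{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962).

\bibitem[MO]{MO} J. D. Murray and G. F. Oster, \emph{Cell traction models for generating pattern and form in morphogenesis}, J. Math. Biol. 19 (1984).

\bibitem[Sa]{Sa} D. H. Sattinger, \emph{On the stability of waves of nonlinear parabolic systems}, Adv. Math. 22 (1976).

\bibitem[S1]{S1} G. Schneider, \emph{Global existence via Ginzburg--Landau formalism and pseudo-orbits of Ginzburg--Landau approximations}, Comm. Math. Phys. 164 (1994).

\bibitem[S2]{S2} G. Schneider, \emph{Global existence results for pattern forming processes in infinite cylindrical domains: applications to 3D Navier--Stokes problems}, J. Math. Pures Appl. 78 (1999).

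\bibitem[SZ]{SZ} G. Schneider and D. Zimmermann, \emph{The Turing instability in case of an additional conservation law: dynamics near the Eckhaus boundary and open questions}, in Patterns of Dynamics, Springer, 2017.

\bibitem[T]{T} A. M. Turing, \emph{The chemical basis of morphogenesis}, Philos. Trans. Roy. Soc. London Ser. B 237 (1952).

\bibitem[WZ1]{WZ1} A. Wheeler and K. Zumbrun, \emph{Convective Turing bifurcation}, arXiv:2101.07239.

\bibitem[WZ2]{WZ2} A. Wheeler and K. Zumbrun, \emph{Diffusive stability of convective Turing patterns}, arXiv:2101.08360.

\bibitem[WZ3]{WZ3} A. Wheeler and K. Zumbrun, \emph{Convective Turing bifurcation with conservation laws}, arXiv:2305.16457.

\end{thebibliography}

\end{document}
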